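\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Rb}{\overline{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\wt}{wt}

\title[Prime chains and integral closure of reciprocal complements]{Prime chains and the integral closure of the reciprocal complement of a polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
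Let $R$ be the reciprocal complement of a polynomial ring in $n\geq 2$ variables over an arbitrary field. Epstein, Guerrieri and Loper showed that $R$ is an $n$-dimensional local domain that is neither coherent nor integrally closed. We prove that the maximal chains of primes of $R$ have exactly the lengths $2,\ldots,n$, that $R$ is a strong B\'ezout intersection domain, and that the integral closure of $R$ is local, not finitely generated, and not completely integrally closed. We also disprove the conjecture $\dim R(T)\leq\dim T$: the reciprocal complement of a PID can be a valuation domain of any finite or infinite dimension. All six questions of Epstein, Guerrieri and Loper are answered.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{reciprocal complement} $R(T)$ of an integral domain $T$ is the ring of all finite sums of reciprocals of nonzero elements of $T$. The elements of $T\cap R(T)$ are called \emph{Egyptian}. How much of the good behavior of $T$ survives in $R(T)$, or at least in its integral closure?

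In one variable the answer is simple, since $R(K[X])=K[X^{-1}]_{(X^{-1})}$ for a field $K$ \cite{Ep}. Now let $D=K[X_1,\ldots,X_n]$ with $n\geq 2$, and let $R=R(D)$. Epstein, Guerrieri and Loper \cite{EGL} proved that $R$ is a local atomic G-domain of dimension $n$ with infinitely many primes of each height $1,\ldots,n-1$. They also proved that $R$ is not integrally closed, and that $(1/X_1)R\cap(1/X_2)R$ is not finitely generated. Their paper ends with six questions.

Later, Guerrieri \cite{Gu} proved $\dim R(T)\leq\dim T$ for finitely generated algebras over a field and for certain semigroup algebras. This inequality for all domains is Conjecture~1 of the survey \cite{EG1}. Spirito studied curves \cite{Sp1} and surfaces \cite{Sp2}, including the integral closures of localizations of $R(K[X,Y])$. Epstein and Guerrieri \cite{EG2} described the elements of $R(K[X,Y])$ and of its integral closure that have a homogeneous denominator, over an infinite field. They showed that the subring generated by reciprocals of homogeneous polynomials has a completely integrally closed integral closure. To our knowledge, none of the six questions has been settled.

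In this paper we sharpen the description of $R$ and answer the six questions. Write $\Rb$ for the integral closure of $R$. For every field $K$ and every $n\geq2$, we prove the following.
\begin{itemize}
\item The lengths of the maximal chains of primes of $R$ are exactly $2,3,\ldots,n$. Thus $R$ is catenary only when $n=2$ (see Theorem~\ref{thm:chains}).
\item Every finitely generated proper ideal of $R$ lies in infinitely many primes of each height $1,\ldots,n-1$ (see Theorem~\ref{thm:fg}).
\item A finite intersection of principal ideals of $R$ is finitely generated only if it equals one of them (see Corollary~\ref{cor:sbid}). This answers \cite[Question 2]{EGL}.
\item $\Rb$ is local, is not a finitely generated $R$-algebra, and is not completely integrally closed (see Theorems~\ref{thm:local}, \ref{thm:notfg} and~\ref{thm:notcic}). This answers the three parts of \cite[Question 1]{EGL}.
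\end{itemize}
For general domains, we prove the following.
\begin{itemize}
\item For all $1\leq d<\infty$ and $0\leq r\leq\infty$, there is a regular Noetherian UFD $T$ of dimension $d$ such that $R(T)$ is a valuation domain of dimension $r$ (see Theorem~\ref{thm:pairs}). This disproves \cite[Conjecture 1]{EG1} and answers \cite[Questions 3, 5 and 6]{EGL} negatively.
\item If $\dim T\geq2$ and the nonzero Egyptian elements of $T$ are units, then $R(T)$ is not Noetherian (see Theorem~\ref{thm:noeth}). This answers \cite[Question 4]{EGL}.
\end{itemize}

Our main tool is the collection of valuation overrings of $R(T)$, regarded as degree functions on $T$. The decisive ones are positive on all nonconstant polynomials, but so narrowly that a small change makes some polynomial negative. Over $\mathbb C$, such degree functions in two variables were found by Mondal \cite{Mo}. They are related to nef divisors that are not semiample, which are hardest to produce over finite fields. To treat all fields, we adapt a Frobenius argument of Totaro \cite{To} in Section~\ref{sec:ic}, and a gluing idea of Koll\'ar (see \cite[Section 5]{Ke}) in Section~\ref{sec:chains}. No results from these three papers are needed in the proofs.

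\section{General properties}

In this section, we translate the valuation overrings and the primes of $R(T)$ into data on $T$. As a first application, we bound $\dim T$ when $R(T)$ is Noetherian.

We use two results of \cite{EGL} throughout. The ring $R(T)$ is local, and its maximal ideal is generated by the reciprocals of the non-Egyptian elements \cite[Theorem 2.4]{EGL}. Every prime of $R(T)$ is generated by reciprocals of elements of $T$ \cite[Proposition 2.8]{EGL}.

All valuations will be written with the sign of a degree. Thus $\delta(ab)=\delta(a)+\delta(b)$, $\delta(a+b)\leq\max\{\delta(a),\delta(b)\}$ and $\delta(0)=-\infty$, and the valuation ring is $\{\delta\leq0\}$.

\begin{defn}
A \emph{degree function} on a domain $T$ is a valuation $\delta$ of $\Frac T$, of any rank, with $\delta(f)\geq0$ for all nonzero $f\in T$. The subring $T^\delta:=\{f\in T\mid\delta(f)\leq0\}$ is its \emph{face}. A \emph{face of $T$} is a subring of this form.
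\end{defn}

The passage from primes to subrings in the next lemma is due to Guerrieri \cite[Theorem 2.16]{Gu}; see also \cite{EG1}.

\begin{lemma}\label{lem:faces}
Let $T$ be a domain.
\begin{enumerate}
\item An element $\phi\in\Frac T$ is integral over $R(T)$ if and only if $\delta(\phi)\leq0$ for every degree function $\delta$ on $T$.
\item Sending the center of $\delta$ on $R(T)$ to $T^\delta$ gives an order-reversing bijection between $\Spec R(T)$ and the faces of $T$.
\item Every face is algebraically closed in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation ring of $\delta$ contains $R(T)$ exactly when $\delta$ is a degree function on $T$. This gives (1), and shows that every prime is the center of a degree function. For nonzero $f\in T$, the center of $\delta$ contains $1/f$ if and only if $f\notin T^\delta$. Since primes are generated by reciprocals, (2) follows. Finally, $\delta$ is trivial on $\Frac(T^\delta)$, hence on its algebraic closure in $\Frac T$. This gives (3).
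\end{proof}

The case of the next theorem in which $R(T)$ is a DVR follows from \cite[Theorem 6.1]{Gu}.

\begin{thm}\label{thm:noeth}
Suppose that every nonzero Egyptian element of $T$ is a unit, and let $K$ be the field $T\cap R(T)$. If $R(T)$ is Noetherian, then $T$ has transcendence degree at most $1$ over $K$. In particular, $\dim T\leq1$.
\end{thm}

\begin{proof}
The residue field of $R(T)$ is $K$, and $\dim R(T)\leq1$ by \cite[Corollary 2.9]{Gu}. If $R(T)$ is a field, then $T=K$. Otherwise, by the Krull--Akizuki theorem \cite[Theorem 11.7]{Mats}, a valuation overring dominating $R(T)$ is a DVR whose residue field has finite degree $e$ over $K$. Let $\delta$ be its $\Z$-valued degree function. No nonzero element of $T$ has negative degree, so
\[
\dim_K\{f\in T\mid\delta(f)\leq j\}\leq e(j+1)\qquad(j\geq0).
\]
If $f,g\in T$ were algebraically independent, the elements $f^ag^b$ with $0\leq a,b\leq j$ would be $(j+1)^2$ linearly independent elements of degree at most $j\,\delta(fg)$. This is impossible for large $j$.
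\end{proof}

\section{Finitely generated ideals of $R$}

In this section, we show that finitely many nonunits of $R$ always lie in many common primes. For $n=2$, a stronger statement is \cite[Theorem 7.5]{EGL}.

\begin{nota}
From now until the end of Section~\ref{sec:chains}, $K$ is an arbitrary field and $n\geq2$. We set $D=D_n=K[X_1,\ldots,X_n]$, $F=\Frac D$ and $R=R(D)$. We have $R=K+\m$, where the maximal ideal $\m$ is generated by the reciprocals of the nonconstant polynomials, and $\dim R=n$ \cite[Theorems 3.3 and 4.4]{EGL}. A degree function on $D$ is \emph{positive} if its face is $K$, that is, if its center is $\m$.
\end{nota}

\begin{thm}\label{thm:fg}
Let $I$ be a finitely generated proper ideal of $R$. For each $1\leq i\leq n-1$, infinitely many primes $\p$ of height $i$ contain $I$. For $i=1$, they may be chosen so that $R_\p$ is a DVR.
\end{thm}

\begin{proof}
We have $I\subseteq(1/f_1,\ldots,1/f_s)$ for some nonconstant polynomials $f_l$. We use Nagata's change of variables. Let $N\geq2$ exceed the degrees of all the $f_l$, and set $Y_j=X_j-X_n^{N^j}$ for $j<n$. As a polynomial in $Y_1,\ldots,Y_{n-1},X_n$, each $f_l$ has positive degree in $X_n$.

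Each ring $L_j=K[Y_1,\ldots,Y_j]$ is the face of the total degree in the remaining variables. The chain $K\subset L_1\subset\cdots\subset L_{n-1}\subset D$ has length $n=\dim R$, so the prime corresponding to $L_j$ has height $n-j$. It contains $I$, because no $f_l$ lies in $L_j$. Distinct $N,N'$ give distinct rings $L_j$, since $X_n^N-X_n^{N'}\notin L_{n-1}$.

Finally, inverting the reciprocals of the nonzero elements of $L_{n-1}$ turns $R$ into $R(K(Y_1,\ldots,Y_{n-1})[X_n])$. This is the valuation ring of the degree in $X_n$. So it is a DVR, and it equals $R_\p$ for the prime $\p$ corresponding to $L_{n-1}$.
\end{proof}

\begin{cor}\label{cor:sbid}
Let $a_1,\ldots,a_s\in R$ be nonzero. If $J=\bigcap_ia_iR$ is finitely generated, then $J=a_iR$ for some $i$. That is, $R$ is a strong B\'ezout intersection domain in the sense of \cite{GL}.
\end{cor}

\begin{proof}
Write $J=(b_1,\ldots,b_u)$. If some $b_l/a_i$ is a unit, then $J=a_iR$. Otherwise, by Theorem~\ref{thm:fg}, all the $b_l/a_i$ lie in a prime $\p$ such that $R_\p$ is a DVR. Then $JR_\p=\bigcap_ia_iR_\p=a_iR_\p$ for some $i$. But also $JR_\p\subseteq a_i\p R_\p$, a contradiction.
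\end{proof}

\section{The integral closure of $R$}\label{sec:ic}

In this section, we prove our three results on $\Rb$. We write $\deg$ for the total degree, extended to $F$. The first proof joins an arbitrary positive degree function to $\deg$ by a path, in the spirit of the valuative tree of Favre and Jonsson \cite{FJ}.

\begin{thm}\label{thm:local}
The ring $\Rb$ is local, with maximal ideal $\{\phi\in\Rb\mid\deg\phi<0\}$ and residue field $K$.
\end{thm}

\begin{proof}
Every maximal ideal of $\Rb$ lies over $\m$, so it is the center of a positive degree function $\delta$. It suffices to show, for $\phi\in\Rb\setminus K$, that $\delta(\phi)<0$ if and only if $\deg\phi<0$. The residue field is then algebraic over $K$ and embeds in the residue field $K(X_2/X_1,\ldots,X_n/X_1)$ of $\deg$, so it is $K$.

Reducing an integral equation for $\phi$ modulo $\m$ gives $\phi^jQ(\phi)\in\m\Rb$ for some $j\geq0$ and some polynomial $Q$ over $K$ with $Q(0)\neq0$. Both $\phi$ and $Q(\phi)$ are nonzero. Hence:
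\begin{itemize}
\item[$(*)$] Under any positive degree function, one of $\phi$ and $Q(\phi)$ has negative degree and the other has degree zero.
\end{itemize}

Let $\Gamma\neq0$ be the divisible hull of the value group of $\delta$. For $f\in D$, write $f(X+Z)=\sum_If_IZ^I$ with $f_I\in D$ and new variables $Z=(Z_1,\ldots,Z_n)$. For $\gamma\in\Gamma$, set
\[
\delta_\gamma(f)=\max_I\{\delta(f_I)+|I|\gamma\}.
\]
This is the pullback of a Gauss valuation of $F(Z)$ under $X\mapsto X+Z$, so it defines a valuation of $F$. Since $\delta_\gamma\geq\delta$ on $D$, it is a positive degree function. For fixed $f\neq0$, we have $\delta_\gamma(f)=\delta(f)$ for $\gamma\ll0$. We have $\delta_\gamma(f)=\gamma\deg f$ for $\gamma\gg0$, because the $f_I$ with $|I|=\deg f$ are constants.

Cut $\Gamma$ at finitely many points into closed intervals, on each of which both $\delta_\gamma(\phi)$ and $\delta_\gamma(Q(\phi))$ have the form $c+m\gamma$ with $m\in\Z$. Each interval is infinite. By $(*)$, one of the two functions vanishes at two points of it, hence on all of it, and the other then vanishes nowhere on it. Consecutive intervals share an endpoint. So $\delta_\gamma(\phi)$ is either negative for all $\gamma$ or zero for all $\gamma$. Comparing $\gamma\ll0$ with $\gamma\gg0$ finishes the proof.
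\end{proof}

It was shown in \cite[Proposition 7.1]{EGL} that for $n=2$, some ring between $R$ and $\Rb$ is not finitely generated. We use similar valuations to treat $\Rb$ itself. For the rest of this section, set $x=X_1$ and $y=X_2$.

\begin{thm}\label{thm:notfg}
The ring $\Rb$ is not a finitely generated $R$-algebra.
\end{thm}

\begin{proof}
Suppose $\Rb=R[\beta_1,\ldots,\beta_s]$. By Theorem~\ref{thm:local}, we may assume that $\beta_i=f_i/g_i$ with $f_i,g_i\in D$ and $\deg f_i<\deg g_i$. Choose $q\geq2$ larger than every $\deg g_i$. Set $\theta=y^q-x^{q+1}$ and $L=K(\theta)$.

Extend the valuation $q\deg_x$ of $L(x)$ to a valuation $\delta$ of $K(x,y)$. Then $\delta(y)=q+1$, so the monomials $x^ay^b$ with $0\leq b<q$ have distinct values. Extend $\delta$ to $F$ as a Gauss valuation, with $\delta(X_i)=q$ for $i\geq3$. Every $f\in D$ is an $L$-linear combination of monomials in $X_1,\ldots,X_n$ of $y$-degree less than $q$, and $\delta(f)$ is the largest value of a monomial that occurs. In particular, $f\in L$ or $\delta(f)\geq q$. Hence $R$ is contained in the ring
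\[
B=L+\{\phi\in F\mid\delta(\phi)\leq-2\}.
\]
If $\deg f=e<q$, then $qe\leq\delta(f)\leq(q+1)e$. Taking $e=\deg g_i$, we get $\delta(\beta_i)\leq(q+1)(e-1)-qe\leq-2$. Thus $\Rb\subseteq B$.

On the other hand, $\beta=x/(y\theta)$ lies in $\Rb$, since
\[
\beta^q=\frac1{x\theta^q}-\frac1{xy^q\theta^{q-1}}\in R.
\]
As $\delta(\beta)=-1$, we have $\beta\notin B$, a contradiction.
\end{proof}

We now construct an element that is almost integral over $\Rb$ but does not lie in $\Rb$.

\begin{nota}\label{nota:psi}
If $\chr K=0$, set $N=2$ and $b=3$. If $\chr K=p>0$, set
\[
N=p+1,\qquad b=1+p^2+p^4+\cdots+p^{2(p+1)}.
\]
In both cases $b=N\kappa+1$ for some integer $\kappa\geq1$. Set $M=Nb$ and
\[
g=y^N-x^b,\qquad h=y/x^\kappa,\qquad\psi=g+h.
\]
Let $A=K[x,y]$. Grade $B=K[x^{\pm1},y]$ by $\wt x=N$ and $\wt y=b$, so that $\wt g=M$ and $\wt h=1$. The letter $\mu$ will denote a monomial $x^ay^c$ with $a\in\Z$ and $0\leq c<N$. There is exactly one such monomial of each weight.

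Both $\{\mu g^j\}$ and $\{\mu\psi^j\}$, with $j\geq0$, are $K$-bases of $B$. The top-weight form of $\mu\psi^j$ is $\mu g^j$. The ring $A$ is spanned by the $\mu g^j$ with $a\geq0$. Let $B^-$ be the span of the $\mu g^j$ with $\wt\mu<0$, and set $C=A\oplus B^-$.
\end{nota}

\begin{lemma}\label{lem:frob}
Let $q=1$, or let $q$ be a power of $p=\chr K>0$. Then $g^jh^q\notin C$ for all $j\geq0$.
\end{lemma}

\begin{proof}
The $\mu$ form a $K[g]$-basis of $B$, and $C$ is spanned over $K[g]$ by a subset of them that omits $h$. So $B/C$ is a free $K[g]$-module in which $h\neq0$. It remains to show that $h^q\notin C$ in characteristic $p$.

The space $C$ is closed under $p$th powers. Indeed, reducing $\mu^p$ by $y^N=x^b+g$ gives terms $\mu'g^i$ with $\wt\mu'\leq p\wt\mu$. Set $q_0=1+(p-1)M=p^{2(p+2)}$. Since $h^N=(x^b+g)/x^{b-1}$, we have
\[
h^{q_0}=h\,(h^N)^{(p-1)b}=\sum_i\binom{(p-1)b}{i}g^i\,h\,x^{b(p-1-i)}.
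\]
The terms with $i<p-1$ lie in $A$, and those with $i>p-1$ lie in $B^-$. As $b\equiv1\pmod p$, the binomial coefficient for $i=p-1$ is $1$ modulo $p$, by Lucas's theorem. Thus $h^{q_0}\equiv g^{p-1}h\pmod C$. Iterating, each $h^{q_0^e}$ is congruent to $h$ times a power of $g$, so it is not in $C$. Since $q$ divides some $q_0^e$, we get $h^q\notin C$.
\end{proof}

For $K=\mathbb C$, the next lemma is an instance of the criterion in \cite{Mo}.

\begin{lemma}\label{lem:positive}
There is a positive degree function on $K[x,y]$ that is trivial on $K(\psi)$.
\end{lemma}

\begin{proof}
Extend the valuation $N\deg_x$ of $K(\psi)(x)$ to a valuation $\delta$ of $K(x,y)$. The equation $y^N+x^{-\kappa}y=x^b+\psi$ forces $\delta(y)=b$. So $\delta(\mu)=\wt\mu$, and the value of $\sum c_{\mu j}\mu\psi^j$ is the largest weight of a $\mu$ that occurs.

Let $f\in A$ with $\delta(f)\leq0$. We must show that $f\in K$. Write $f=Q(\psi)+\nu$, where $Q$ is a polynomial over $K$ and $\nu$ is a combination of the $\mu\psi^j$ with $\wt\mu<0$. If $\nu\neq0$, its top-weight form lies in $B^-$. If $Q$ is constant, then $\nu\in A$, so $\nu=0$ and $f\in K$.

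Suppose that $Q$ is not constant, and consider
\[
E:=Q(\psi)-Q(g)=(f-Q(g))-\nu.
\]
Since $A\cap B^-=0$, the top-weight forms of the two terms on the right cannot cancel. So the top-weight form of $E$ lies in $C$.

For $j\geq1$, write $j=qj'$, where $q$ is the largest power of $p$ dividing $j$; in characteristic zero take $q=1$. The top-weight form of $\psi^j-g^j=(g^q+h^q)^{j'}-g^j$ is $j'g^{j-q}h^q$. Its weight is $q((j'-1)M+1)$. This weight determines $j$. That is clear in characteristic zero. In characteristic $p$ we have $M\equiv1\pmod p$, so the second factor is prime to $p$, and the weight determines $q$ and then $j'$. Therefore $E\neq0$, and its top-weight form is a nonzero scalar multiple of a single $g^{j-q}h^q$. This contradicts Lemma~\ref{lem:frob}.
\end{proof}

\begin{thm}\label{thm:notcic}
We have $1/\psi\notin\Rb$, but $1/(x\psi^J)\in\Rb$ for all $J\geq1$. Hence $\Rb$ is not completely integrally closed.
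\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:positive} over the field $K'=K(X_3,\ldots,X_n)$. The resulting valuation ring contains $R(K'[x,y])\supseteq R$, and the residues of the elements of $R$ lie in $K'$. The residue of $1/\psi$ is transcendental over $K'$. So $1/\psi\notin\Rb$.

Now suppose $1/(x\psi^J)\notin\Rb$. By Lemma~\ref{lem:faces}, some degree function $\delta$ on $D$ satisfies $J\delta(\psi)<-\delta(x)\leq0$. Since $x^\kappa\psi$ is a nonzero polynomial, $\delta(x)>0$. As $\delta(y)\geq0$, the equation $y^N+x^{-\kappa}y=x^b+\psi$ gives $N\delta(y)=b\,\delta(x)$. Therefore
\[
NJ\,\delta(\mu\psi^j)\leq(J\wt\mu-Nj)\,\delta(x),
\]
so $\delta(\mu\psi^j)<0$ whenever $\wt\mu<Nj/J$.

The elements of $A$ of weight at most $T$ form a space of dimension $T^2/(2M)+O(T)$. Their expansions involve only those $\mu\psi^j$ with $\wt\mu+Mj\leq T$. Among these, the number with $\wt\mu\geq Nj/J$ is $T^2/(2(M+N/J))+O(T)$. So for large $T$, some nonzero $f\in A$ involves none of the latter. Then $\delta(f)<0$, a contradiction.
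\end{proof}

\section{Chains of prime ideals in $R$}\label{sec:chains}

In this section, we determine the lengths of the maximal chains in $\Spec R$. The main work is to find a prime that has height one and lies immediately below $\m$. By Lemma~\ref{lem:faces}, it is enough to find a maximal proper face of transcendence degree one. We first give a criterion, and then verify it in three variables and in four or more variables.

\begin{nota}\label{nota:tight}
Let $r,\sigma\geq1$ be integers and write $D_{r+2}=K[x,Y_0,\ldots,Y_r]$. Let $w_0,\ldots,w_r\in D_{r+2}$ satisfy $K(x)[w_0,\ldots,w_r]=K(x)[Y_0,\ldots,Y_r]$. Set
\[
t=w_0\cdots w_r-x^{(r+1)\sigma},\qquad k=K(t),\qquad P=x^{(r+1)\sigma}+t,
\]
so that $w_0\cdots w_r=P$. Inside $\Frac D_{r+2}$, consider the rings
\[
A=k[x,w_0,\ldots,w_r]\subseteq S=k[x,Y_0,\ldots,Y_r]\subseteq k(x)[w_1^{\pm1},\ldots,w_r^{\pm1}].
\]
The elements $x,w_1,\ldots,w_r$ are algebraically independent over $k$. We have $S[1/\Delta]=A[1/\Delta]$ for some nonzero $\Delta\in K[x]$, and $\Delta$ is prime to $P$ in $k[x]$.

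Let $\Lambda$ be the set of vectors $m=(m_0,\ldots,m_r)$ of nonnegative integers with at least one zero entry. The $w^m$ with $m\in\Lambda$ form a $k[x]$-basis of $A$, and
\[
\delta_0\Bigl(\sum_{m\in\Lambda}a_m(x)w^m\Bigr)=\max_m\{\deg a_m+\sigma|m|\}
\]
defines a Gauss valuation. Let $\Lambda_j=\{m\in\Lambda\mid|m|\leq j\}$, and let $W_j$ be the $k(x)$-span of the $w^m$ with $m\in\Lambda_j$. Then
\[
\rho_j:=\#\Lambda_j=\frac{(r+1)j^r}{r!}+O(j^{r-1}),\qquad\sum_{m\in\Lambda_j}|m|=\frac{rj^{r+1}}{r!}+O(j^r).
\]
Set $\iota_j=\dim_k\,(S\cap W_j)/(A\cap W_j)$. We call $(w_0,\ldots,w_r;\sigma)$ \emph{tight} if
\begin{itemize}
\item[(a)] $\delta_0(g)>0$ for all $g\in S\setminus k$, and
\item[(b)] $\iota_j\geq r\sigma j^{r+1}/r!-O(j^r)$.
\end{itemize}
\end{nota}

We need Riemann's inequality on the projective line, in the following form.

\begin{lemma}\label{lem:riemann}
Let $U_0$ be a free $k[x]$-module with basis $v_1,\ldots,v_\rho$, and let $U$ be a $k[x]$-module with $U_0\subseteq U\subseteq k(x)U_0$. Let $d_1,\ldots,d_\rho,T$ be real numbers. The elements $\sum a_lv_l\in U$ with $\deg a_l+d_l\leq T$ for all $l$ form a $k$-space of dimension at least $\dim_k U/U_0+\sum_l(T-d_l)$.
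\end{lemma}

\begin{proof}
We may assume that $U$ is finitely generated, so $U\subseteq Q^{-1}U_0$ for some $Q\in k[x]$. In $Q^{-1}U_0$, the inequalities define a space of dimension at least $\sum_l(T-d_l+\deg Q)$. The codimension of $U$ in $Q^{-1}U_0$ is $\rho\deg Q-\dim_kU/U_0$.
\end{proof}

\begin{prop}\label{pr:tight}
If $(w_0,\ldots,w_r;\sigma)$ is tight, then $L=D_{r+2}\cap k$ is a maximal proper face of $D_{r+2}$, and it has transcendence degree one over $K$.
\end{prop}

\begin{proof}
By (a), $L$ is the face of $\delta_0$. It lies between $K[t]$ and $K(t)$. Any proper face containing $L$ comes from a nontrivial degree function on $S$. Its value group has finite rank. Dividing by the largest proper convex subgroup gives a nontrivial real-valued degree function $\delta$ on $S$, whose face is at least as large. So it suffices to show that $\delta$ is a multiple of $\delta_0$.

Suppose $\delta(x)=0$. Then $\delta$ is trivial on $k(x)$. The nonnegative numbers $\delta(w_i)$ have sum $\delta(P)=0$, so they all vanish. Hence $\delta\leq0$ on $S$, and $\delta$ is trivial, which is excluded. We may therefore assume $\delta(x)=1$. Set $\tau_i=\delta(w_i)$, so that $\sum\tau_i=(r+1)\sigma$. Then
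\[
\delta\Bigl(\sum a_mw^m\Bigr)\leq\delta_\tau\Bigl(\sum a_mw^m\Bigr):=\max_m\{\deg a_m+\langle\tau,m\rangle\}.
\]

Fix an index $i$ and an integer $e\geq0$. Set $U=S\cap w_i^eW_j$ and $U_0=A\cap w_i^eW_j$. The module $U/U_0$ is $\Delta$-power torsion, so inverting $P$ does not change it. Since $w_i$ is a unit of $A[1/P]$, we get $\dim_kU/U_0=\iota_j$. A basis of $U_0$ is formed by the elements $w_i^ew^m/P^{c(m)}$ with $m\in\Lambda_j$, where $c(m)\geq0$ is the least exponent in the monomial $w_i^ew^m$. By Lemma~\ref{lem:riemann},
\[
\dim_k\{g\in U\mid\delta_\tau(g)\leq T\}\geq\iota_j+\sum_{m\in\Lambda_j}\bigl(T-\langle\tau,m\rangle-e\tau_i+(r+1)\sigma c(m)\bigr).
\]
By symmetry, $\sum\langle\tau,m\rangle=\sigma\sum|m|$. Also $c(m)=e$ whenever $m_i=0$ and all other entries are at least $e$. The proportion of such $m$ in $\Lambda_j$ tends to $1/(r+1)$. So (b) gives a constant $C\geq0$, independent of $e$ and $T$, such that
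\begin{equation}\label{eq:count}
\dim_k\{g\in U\mid\delta_\tau(g)\leq T\}\geq\rho_j\bigl(T-C+e(\sigma-\tau_i)-o(1)\bigr)\qquad(j\to\infty).
\end{equation}
If some $\tau_i<\sigma$, take $T=-1$, then $e$ large, and then $j$ large. This produces a nonzero $g\in S$ with $\delta(g)<0$, which is impossible. Hence all $\tau_i=\sigma$, and $\delta_\tau=\delta_0$.

Set $z_i=w_i/x^\sigma$ for $1\leq i\leq r$, and $z_0=(z_1\cdots z_r)^{-1}$. These elements have degree zero. Suppose $\delta\neq\delta_0$. Then the residues of $z_1,\ldots,z_r$ under $\delta$ are algebraically dependent over $k$. So $\delta(\pi)<0$ for some nonzero $\pi\in k[z_1,\ldots,z_r]$. Fix an integer $T>C$, and replace $\pi$ by a power so that $\delta(\pi)<-T$. Let $E_j$ be the $k$-span of the $z^m$ with $m\in\Lambda_j$, and choose $s$ with $\pi\in E_s$.

Let $g\in S\cap W_j$ with $\delta_0(g)\leq T$. Expanding its coefficients in powers of $1/x$, we can write
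\[
g=\sum_{l=0}^Tx^l\lambda_l+g',\qquad\lambda_l\in E_j,\quad g'\in W_j,\quad\delta_0(g')<0.
\]
Requiring each $\lambda_l$ to lie in the subspace $\pi E_{j-s}$ of $E_j$ imposes at most $(T+1)(\rho_j-\rho_{j-s})=o(\rho_j)$ linear conditions. By \eqref{eq:count} with $e=0$, some nonzero $g$ satisfies them when $j$ is large. Again $\delta(g)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
In $K[x,y,z]$, let $q=x^2-x$ and $w=qy-1$. Then $(z,w;4)$ is tight.
\end{lemma}

\begin{proof}
Here $r=1$, $P=x^8+t$ and $z=P/w$.

For (b), we may invert $P$. Then $A\cap W_j$ has the basis $w^{-j}(w+1)^l$ with $0\leq l\leq2j$, while $S\cap W_j$ contains $w^{-j}y^l=w^{-j}(w+1)^l/q^l$. So $\iota_j\geq\sum_{l=0}^{2j}2l\geq4j^2$.

For (a), let $g\in S$ with $\delta_0(g)\leq0$. Write $g=\sum_{i=-a}^bc_i(x)w^i$ with $a,b\geq0$ minimal, and set $s=a+b$. Some $w^Ng$ lies in $k[x,y]$, and $w$ is primitive in $k[x][y]$. By Gauss's lemma, $w^ag=\sum_{l=0}^s\gamma_ly^l$ with $\gamma_l\in k[x]$. If $s=0$, then $g\in k[x]$, and so $g\in k$.

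Suppose $s>0$. Since $S\subseteq k[x,1/q][w,P/w]$, the coefficient $c_{-a}$ lies in $P^ak[x,1/q]$. Substituting $y=(w+1)/q$, we find
\[
q^sc_b=\gamma_s,\qquad q^sc_{-a}=\sum_l\gamma_lq^{s-l}=P^a\eta\quad\text{with }\eta\in k[x].
\]
The condition $\delta_0(g)\leq0$ gives $\deg\gamma_s\leq2(a-b)$ and $\deg\eta\leq2(b-a)$. If $a\neq b$, one of these contradicts the minimality of $a$ or $b$. So $a=b\geq1$, and $\gamma_s,\eta\in k^\times$. Now $P^a\eta\equiv\gamma_s\pmod q$. Evaluating at $x=0$ and $x=1$ gives $t^a=(t+1)^a$, which is false.
\end{proof}

For $r\geq2$, the $w_i$ will be linear forms in the $Y_l$ over $K[x]$. Condition (a) will come from two hyperplanes that are glued incompatibly. Fix a separable polynomial $q\in K[x]$ of degree $r$ with $q(0)=0$. One exists over every field. Take indeterminates $\varepsilon,u_2,\ldots,u_r$, and set $u_i'=u_i+x^{i-1}\varepsilon$ and
\[
\mathbf u_0=(\varepsilon+x^2u_2,\ u_2,\ldots,u_r),\qquad\mathbf u_1=(\varepsilon+(x^2+x)u_2',\ u_2',\ldots,u_r').
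\]

\begin{lemma}\label{lem:glue}
Let $G_0,G_1$ be forms of the same positive degree in $r$ variables over an extension field of $K$. If $G_0(\mathbf u_0)\equiv G_1(\mathbf u_1)\pmod{q\varepsilon}$, then $G_0=G_1=0$.
\end{lemma}

\begin{proof}
Setting $x=0$ gives $G_0=G_1=:G$. Write $u=(u_2,\ldots,u_r)$. Setting $\varepsilon=0$ gives $G(x^2u_2,u)=G((x^2+x)u_2,u)$. Suppose that the first variable occurs in $G$, and let $l$ be its least positive exponent. Then $x^l$ occurs on the right side but not on the left. So $G$ does not involve the first variable.

Now set $x$ equal to a nonzero root $a$ of $q$ in an algebraic closure. We get $G(u)=G(u+\varepsilon(a,\ldots,a^{r-1}))$. The $r-1$ vectors $(a,\ldots,a^{r-1})$ are linearly independent. So $G$ is invariant under all translations. Hence it is constant, and therefore zero.
\end{proof}

Let $M$ be the free $K[x]$-module with basis $w_0,\varepsilon,u_2,\ldots,u_r$. We identify its symmetric algebra with $D_{r+2}$. Set
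\[
w_1=w_0+q\varepsilon,\qquad\sigma=r+2.
\]
For $i=0,1$, the entries of $\mathbf u_i$ together with $w_i$ form a basis of $M$. Given any such basis $(w_i,\mathbf u_i)$ and any $v\in K(x)M$, let $\nu_i(v)$ be the largest degree of the $\mathbf u_i$-coordinates of $v$.

\begin{lemma}\label{lem:forms}
There are $w_2,\ldots,w_r\in M$, and bases $(w_i,\mathbf u_i)$ of $M$ for $2\leq i\leq r$, with the following properties. The determinant of $w_0,\ldots,w_r$ in a basis of $M$ has degree $r\sigma$, and $\nu_i(w_l)=\sigma$ for all distinct $i,l\in\{0,\ldots,r\}$.
\end{lemma}

\begin{proof}
Set $\|v\|=\max\{\nu_0(v),\nu_1(v)\}$. Call a $K(x)$-basis $(v_l)$ \emph{orthogonal} if $\|\sum a_lv_l\|=\max\{\deg a_l+\|v_l\|\}$ for all $a_l\in K(x)$. We use two standard facts. First, the sums of the norms of two orthogonal bases differ by the degree of the transition determinant. Second, if an orthogonal basis exists, then $M$ has an orthogonal $K[x]$-basis. The latter is the splitting of vector bundles on the projective line \cite{HM}.

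The vectors $\mathbf u_0$ and $\mathbf u_1$ agree modulo $\varepsilon$, except for the factors $x^2$ and $x^2+x$ in their first entries. Also $w_0,w_1$ span the same $K(x)$-space as $w_0,\varepsilon$. So there are $v_2,\ldots,v_r\in K(x)M$ with
\begin{align*}
v_2&\equiv\frac{\varepsilon+x^2u_2}{x^2},&v_i&\equiv u_i\quad(i\geq3)&&\pmod{w_0},\\
v_2&\equiv\frac{\varepsilon+(x^2+x)u_2'}{x^2+x},&v_i&\equiv u_i'\quad(i\geq3)&&\pmod{w_1}.
\end{align*}
In $\mathbf u_0$-coordinates, $w_1\equiv(q,-qx^2,0,\ldots,0)$. In $\mathbf u_1$-coordinates, $w_0\equiv(-q,q(x^2+x),0,\ldots,0)$. Comparing leading coefficients shows that $w_0,w_1,v_2,v_3,\ldots,v_r$ is an orthogonal basis, with norms $\sigma,\sigma,-2,0,\ldots,0$. Its determinant in the given basis of $M$ is $q$. So $M$ has an orthogonal $K[x]$-basis $Y_0,\ldots,Y_r$ whose norms $e_l$ have sum $2\sigma-2-r=\sigma$. By Lemma~\ref{lem:glue} for linear forms, an element of $M$ of norm at most $0$ is a multiple of both $w_0$ and $w_1$, so it is zero. Hence every $e_l\geq1$.

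Order the $Y_l$ in any way, and set
\[
s_l=e_0+\cdots+e_{l-1},\qquad U_l=\sum_{h\geq l}x^{s_h-s_l}Y_h,\qquad w=U_0.
\]
Then $Y_l=U_l-x^{e_l}U_{l+1}$, where $U_{r+1}=0$. So $(w,U_1,\ldots,U_r)$ is a basis of $M$, and its function $\nu$ satisfies $\nu(Y_l)\leq e_l$. Thus $\nu(v)\leq\|v\|$ for all $v$. Moreover $\|w\|=\sigma$, and $w$ agrees with $x^{\sigma-e_r}Y_r$ up to terms of smaller norm.

Any of the $Y_l$ may be placed last. So the vectors $w$ obtained in this way span the $(r+1)$-dimensional $K$-space $\{\|v\|\leq\sigma\}/\{\|v\|<\sigma\}$, in which $w_0,w_1$ are independent. Choose $w_2,\ldots,w_r$ among them to complete a basis of this space. Then $w_0,\ldots,w_r$ is orthogonal, so its determinant has degree $(r+1)\sigma-\sigma=r\sigma$.

Finally, $\nu_i(w_l)\leq\|w_l\|=\sigma$. For fixed $i$, the $r\times r$ matrix of $\mathbf u_i$-coordinates of the $w_l$ with $l\neq i$ has a determinant of degree $r\sigma$. So each of its rows has degree exactly $\sigma$.
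\end{proof}

\begin{lemma}\label{lem:four}
For $r\geq2$, the system $(w_0,\ldots,w_r;\sigma)$ of Lemma~\ref{lem:forms} is tight.
\end{lemma}

\begin{proof}
Let $Y_0,\ldots,Y_r$ be a basis of $M$, and set $\Phi=w_0\cdots w_r$. We present $S$ as the quotient of the polynomial ring $k[x][Y]$ by $\Phi-P$.

For (b), let $B_j$ and $B_j^0$ be the $k[x]$-modules of polynomials of degree at most $j$ in the $Y_l$ and in the $w_l$, respectively. Taking determinants of symmetric powers gives $\dim_kB_j/B_j^0=r\sigma\binom{j+r+1}{r+2}$. We have
\[
A\cap W_j=B_j^0/(\Phi-P)B_{j-r-1}^0\ \subseteq\ B_j/(\Phi-P)B_{j-r-1}\ \subseteq\ S\cap W_j.
\]
Therefore
\[
\iota_j\geq r\sigma\left(\binom{j+r+1}{r+2}-\binom j{r+2}\right)=\frac{r\sigma j^{r+1}}{r!}+O(j^r).
\]

For (a), suppose $g\in S\setminus k$ and $\delta_0(g)\leq0$. Represent $g$ by a polynomial of least possible degree $j$ in the $Y_l$, and let $H$ be its form of degree $j$. Then $j\geq1$. Also $\Phi\nmid H$, since otherwise replacing $\Phi$ by $P$ would lower the degree.

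Over $k(x)$, write $H\equiv\sum a_mw^m\pmod\Phi$, where $m\in\Lambda$ and $|m|=j$. These $a_m$ are also coefficients of $g$ in the basis $(w^m)_{m\in\Lambda}$, so $\deg a_m\leq-\sigma j$. By Lemma~\ref{lem:forms}, the image of $H$ in $k[x][Y]/(w_i)=k[x][\mathbf u_i]$ has degree at most $0$ in $x$. That is,
\[
H\equiv G_i(\mathbf u_i)\pmod{w_i}
\]
for a form $G_i$ of degree $j$ over $k$.

Since $(w_0,w_1)=(w_0,q\varepsilon)$, Lemma~\ref{lem:glue} gives $G_0=G_1=0$. In particular $w_0\mid H$. For $i\geq2$, the image of $w_0$ in $k[x][\mathbf u_i]$ has degree $\sigma>0$ in $x$ and divides $G_i(\mathbf u_i)$. So $G_i=0$ as well. Thus each of the pairwise nonassociate primes $w_i$ divides $H$, contradicting $\Phi\nmid H$.
\end{proof}

\begin{thm}\label{thm:chains}
The ring $R$ has a maximal chain of primes of length $\ell$ if and only if $2\leq\ell\leq n$. In particular, $R$ is not catenary when $n\geq3$.
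\end{thm}

\begin{proof}
Since $R$ is a local domain of dimension $n\geq2$, no other length can occur. Given $2\leq\ell\leq n$, set $m=n-\ell+2$. Then $D_m$ has a maximal proper face $L$ of transcendence degree one, which is the face of a real-valued degree function. For $m=2$, take $L=K[X_1]$. For $m\geq3$, apply Proposition~\ref{pr:tight} with Lemma~\ref{lem:three} or Lemma~\ref{lem:four}.

The Gauss extension in which $X_{m+1},\ldots,X_n$ have degree $1$ shows that $L$ is a face of $D_n$. So
\[
K\subset L\subset D_m\subset D_{m+1}\subset\cdots\subset D_n
\]
is a chain of faces of $D_n$ of length $\ell$. A face of $D_n$ contained in $D_m$ is a face of $D_m$, so none lies strictly between $L$ and $D_m$. At every other step the transcendence degree rises by one, so no face can be inserted there by Lemma~\ref{lem:faces}(3). The corresponding chain of primes is therefore maximal.
\end{proof}

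\section{Dimension}

In this section, we show that $\dim T$ puts no restriction on $\dim R(T)$ unless $T$ is a field. The construction follows the idea of Eakin and Heinzer \cite{EH}, who found PIDs between $\Z[y]$ and $\mathbb Q[y]$; see also \cite{Pe}. The new point is the computation of the reciprocal complement. Throughout, $K$ is a countably infinite field.

\begin{lemma}\label{lem:step}
Let $A$ be a countable PID that contains $K$ and is not a field. Let $Q=\Frac A$, and let $\n$ be the maximal ideal of $Q[y^{-1}]_{(y^{-1})}$. There is a PID $A'$ with $A[y]\subseteq A'\subseteq Q[y]$ such that every prime element of $A$ is prime in $A'$, and
\[
R(A')=R(A)+\n.
\]
\end{lemma}

\begin{proof}
Choose prime elements $p_0,p_1,\ldots$ of $A$ so that every prime occurs infinitely often up to associates. List the nonzero elements of $Q[y]$ as $f_0,f_1,\ldots$, and set $y_0=y$. Given $y_i$, write each of $f_0,\ldots,f_i$ as an element of $Q^\times$ times a primitive polynomial in $A[y_i]$. Since $K$ is infinite, some $c_i\in K$ is not a root modulo $p_i$ of any of these primitive polynomials. Set
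\[
y_{i+1}=\frac{y_i-c_i}{p_i},\qquad A'=\bigcup_iA[y_i].
\]
Note that $A'\cap Q=A$.

The primitive polynomials chosen at step $i$ remain primitive in $A[y_{i+1}]$. Modulo $p_i$ this holds by the choice of $c_i$, and modulo any other prime the substitution is invertible. So each nonzero $f\in A'$ is an element of $A$ times a polynomial that is primitive in $A[y_i]$ for all large $i$. Its factorization in $A[y_i]$ is then the same for all large $i$, and it is a factorization into primes of $A'$. Hence $A'$ is a UFD in which the primes of $A$ stay prime.

Let $p$ be a prime of $A$. Since $y_i\equiv c_i\pmod p$ for infinitely many $i$, the map $A/pA\to A'/pA'$ is onto. So $pA'$ is a maximal ideal, and it has height one. Every other prime ideal of $A'$ meets $A$ in $0$, so it is contracted from $Q[y]$ and has height at most one. Thus $A'$ is a one-dimensional UFD, that is, a PID.

If $f\in A'\setminus A$, then $1/f\in\n$. So $R(A')\subseteq R(A)+\n$, and each $1/y_i$ lies in the maximal ideal $\m'$ of $R(A')$. From
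\[
\frac{p_i}{y_i}=\Bigl(1-\frac{c_i}{y_i}\Bigr)\frac1{y_{i+1}}
\]
we get $p_0\cdots p_{i-1}/y\in(1/y_i)R(A')\subseteq\m'$ for all $i$. Every nonzero $a\in Q$ has the form $p_0\cdots p_{i-1}/a'$ for some $i$ and some $a'\in A$. So $a/y\in\m'$, and hence $y^{-1}Q[y^{-1}]\subseteq\m'$. Every element of $\n$ has the form $u/(1+u')$ with $u,u'\in y^{-1}Q[y^{-1}]$. Since $R(A')$ is local, $\n\subseteq R(A')$.
\end{proof}

\begin{thm}\label{thm:pairs}
Let $1\leq d<\infty$ and $0\leq r\leq\infty$. There is a regular Noetherian UFD $T\supseteq K$ of dimension $d$ such that $R(T)$ is a valuation domain of dimension $r$. When $r=\infty$, we may choose $T$ so that $R(T)$ is not a G-domain.
\end{thm}

\begin{proof}
For $r=0$, take a Laurent polynomial ring in $d$ variables over $K$. Its reciprocal complement contains it, and so is a field.

Next let $d=1$. Set $A_1=K[x]$ and $A_{r+1}=A_r'$, as in Lemma~\ref{lem:step}. The ring $R(A_{r+1})$ is the preimage of $R(A_r)$ in a DVR with residue field $\Frac A_r$. By induction, $R(A_r)$ is a valuation domain with residue field $K$ and value group $\Z^r$, ordered lexicographically. So its dimension is $r$.

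Let $A_\infty=\bigcup_rA_r$. A prime element of $A_r$ generates a maximal ideal in every later $A_s$, and hence in $A_\infty$. So $A_\infty$ is a UFD whose prime elements generate maximal ideals, and it is a PID. The ring $V=R(A_\infty)=\bigcup_rR(A_r)$ is a valuation domain with residue field $K$, and $V\cap\Frac A_r=R(A_r)$.

Let $0\neq u\in V$, say $u\in R(A_r)$, and let $y$ be the variable adjoined in forming $A_{r+1}$. No element $u^ly$ lies in $R(A_{r+1})$, so $y\notin V[1/u]$. Thus $V$ is not a G-domain. Since a valuation domain of finite dimension is a G-domain, $\dim V=\infty$.

Finally, let $d\geq2$ and $1\leq r\leq\infty$. Set $T=A_r[Z_1^{\pm1},\ldots,Z_{d-1}^{\pm1}]$, a regular Noetherian UFD of dimension $d$. Let $V=R(A_r)=K+\m_V$, and let $V(Z)$ be its Gauss extension, which has the same value group. We claim that $R(T)=V(Z)$. The valuation of $V(Z)$ is a degree function on $T$, so $R(T)\subseteq V(Z)$. In particular, $\m_V$ lies in the maximal ideal of $R(T)$. Also $R(T)$ contains $V[Z]$ and $K(Z)$. A polynomial in $V[Z]$ with a unit coefficient is a nonzero element of $K[Z]$ plus an element of $\m_V[Z]$. So it is a unit of $R(T)$, which proves the claim.
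\end{proof}

\begin{cor}
Questions 3, 5 and 6 of \cite{EGL} have negative answers. More precisely:
\begin{enumerate}
\item There is a PID $T$ such that $R(T)$ is not a G-domain.
\item For every $r\geq2$, there is a PID $T$ with $\dim R(T)=r>\dim T$.
\item For every $n\geq2$, there is a Noetherian domain $T$ with $\dim T=\dim R(T)=n$ such that $R(T)$ has exactly one prime of each height $0,\ldots,n$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $(d,r)=(1,\infty)$, $(1,r)$ and $(n,n)$ in Theorem~\ref{thm:pairs}.
\end{proof}

\section{Questions}

We close with two problems about $R=R(K[X_1,\ldots,X_n])$ that our methods leave open.

\begin{question}
Let $h,c\geq1$ with $h+c\leq n$. Is there a prime $\p$ of $R$ of height $h$ with $\dim R/\p=c$?
\end{question}

Theorem~\ref{thm:fg} gives such primes when $h+c=n$, and Section~\ref{sec:chains} gives one when $h=c=1$.

\begin{question}
Is the conductor $(R:\Rb)$ nonzero?
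\end{question}

Theorem~\ref{thm:notfg} does not decide this, because $R$ is not Noetherian.

\end{document}
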